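\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\M}{\mathbb M}
\newcommand{\V}{\mathbb V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\title[Invariance groups]{The invariance groups of the series attached to the
irreducible characters of the monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $t_\chi$ be the generating function for the multiplicities of an
irreducible character $\chi$ of the monster in the monster module. Harada and
Lang stated that its invariance group is $\Gamma_0(N_\chi)$, where $N_\chi$ is
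the least common multiple of the levels of the McKay-Thompson series $t_g$ with
$\chi(g)\ne0$. We show that this fails for at least nine characters, because
equal series can cancel. We give a short proof that it holds for every $\chi$
once equal series are collected.
\end{abstract}

\maketitle

\section{Introduction}

The monster $\M$ acts on the graded module $\V=\coprod_{i\ge0}\V_i$ of
Frenkel-Lepowsky-Meurman \cite{FLM}. For $g\in\M$, an irreducible character
$\chi$, and $q=e^{2\pi iz}$ with $z$ in the upper half plane, put
$$t_g(z)=\sum_{i\ge0}\mathrm{Tr}(g|\V_i)\,q^{i-1},\qquad
t_\chi(z)=\frac1{|\M|}\sum_{g\in\M}\chi(g)\,t_g(z).$$
The coefficients of $t_\chi$ are the multiplicities of $\chi$ in the $\V_i$.
Writing $(f|A)(z)=f(Az)$, we want to determine
$$\Gamma_\chi=\{A\in SL_2(\R): t_\chi|A=t_\chi\}.$$

We use the following facts of monstrous moonshine (Conway-Norton \cite{CN},
Borcherds \cite{B}; for (2) see also \cite{F} and \cite[\S2.1]{CMT}). Put
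$T^x=\mat1x01$ and $L^x=\mat10x1$.

\medskip

(1). Each $g$ has a symbol $n|h+S$. Here $n=n_g$ is the order of $g$, $h=h_g$
divides $\gcd(n,24)$, and $S\ni1$ is a set of exact divisors of $n/h$. The
symbol denotes the group $E_g$ formed, modulo scalars, by the matrices
$$\begin{pmatrix}ae&b/h\\cn&de\end{pmatrix}\ \text{ of determinant } e,
\qquad a,b,c,d\in\Z,\quad e\in S.$$
We call $e$ the \emph{type} of such a matrix, and $N_g=nh$ the \emph{level} of
$t_g$.

(2). The function $t_g=q^{-1}+O(q)$ is holomorphic, and is bounded at the cusps
outside $E_g\infty$. We have $t_g|A=\lambda_g(A)t_g$ for a character
$\lambda_g$ of $E_g$. A group $n|h+S$ is generated by $\Gamma_0(nh)$, by those
Atkin-Lehner involutions $W_f$ of $\Gamma_0(nh)$ for which $f$ has the same
prime divisors as a member of $S$, by $T^{1/h}$, and by $L^n$. The values of
$\lambda_g$ on these are $1$, $1$, $e^{-2\pi i/h}$ and $e^{\pm2\pi i/h}$. The
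last sign is $+$ exactly when $n/h\in S$.

(3). The symbol of $g^j$ is $n'|h'+S'$, where $n'=n/\gcd(n,j)$,
$h'=h/\gcd(h,j)$, and $S'$ consists of the members of $S$ dividing $n'/h'$.

(4). We have $t_x=t_g$ if and only if $x$ is conjugate to $g^{\pm1}$, or $x$
and $g$ both have order $27$. This leaves $171$ distinct series, all with
integer coefficients.

(5). These series span a space of dimension $163$. Writing the name of a class
for its series, a basis of the linear relations is
$$\begin{array}{ll}
R_6: & 6A+2\cdot\underline{6E}=6B+6C+6D,\\
R_{10}: & 10A+2\cdot\underline{10E}=10B+10C+10D,\\
R_{12}: & 12A+2\cdot12I=12B+12E+\underline{12H},\\
R_{18}: & 18B+2\cdot18D=18A+18C+\underline{18E},\\
R_{30}: & 30B+2\cdot\underline{30G}=30A+30C+30F,\\
R_8: & 4C+\underline{4D}=2\cdot8E,\\
R_{16}: & 8D+8E=2\cdot\underline{16B},\\
R_{24}: & 12C+12E+2\cdot24C+2\cdot\underline{24I}=12F+12G+2\cdot12I+2\cdot24B.
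\end{array}$$
Every level in $R_r$ divides $r$. The underlined series has level $r$ and
occurs in no other relation. (The terms of $R_r$ have at most simple poles at
the cusps of $\Gamma_0(r)$, of which there are at most eight. So $R_r$ can be
confirmed from the coefficients up to $q^7$, which are tabulated in \cite{CN}.)

\medskip

Harada and Lang \cite{HL} introduced $t_\chi$ and stated that
$$\Gamma_\chi=\Gamma_0(N_\chi),\qquad
N_\chi=\mathrm{lcm}\{N_g:\chi(g)\ne0\}.\eqno(*)$$
\emph{As it stands, $(*)$ is false for at least nine characters}
(Proposition~\ref{false}). By (4), a series can be absent from $t_\chi$ although
$\chi(g)\ne0$. The remedy is to count only the series that are present.

\begin{definition}
$\displaystyle a_g=\frac1{|\M|}\sum_{x\,:\,t_x=t_g}\chi(x)$, and
$N^*_\chi=\mathrm{lcm}\{N_g:a_g\ne0\}$.
\end{definition}

Thus $t_\chi=\sum a_gt_g$. Here and below, a sum involving the $a_g$ has one
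term for each of the $171$ series. Clearly $N^*_\chi$ divides $N_\chi$, and
$\Gamma_0(N^*_\chi)\subseteq\Gamma_\chi$.

\begin{mainthm}
$\Gamma_\chi=\Gamma_0(N^*_\chi)$ for every irreducible character $\chi$ of $\M$.
\end{mainthm}

This determines all $194$ groups, and so proves $(*)$ for every character for
which it is true. For instance, (4) gives $N^*_\chi=N_\chi$ for every real
$\chi$, except possibly when $\chi(27A)=-2\chi(27B)\ne0$.

The only earlier argument we know is that of \cite{HL}. It finds the singular
parts of $t_\chi$ at all cusps, uses results of Helling and Conway on maximal
arithmetic groups, and ends with a case-by-case comparison, written out for the
trivial character. We keep two of its ideas: only $g=1$ contributes to $q^{-1}$
at the cusp $0$, and expansions at equivalent cusps differ by an affine
substitution. One growth estimate then puts $\Gamma_\chi$ inside $SL_2(\Z)$,
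and it remains to see that the level cannot drop. The proof treats all $\chi$
together and looks up no value of $\chi$. Class names and centralizers are taken
from the Atlas \cite{A}, whose data for $\M$ are verified in \cite{BMW}.

\section{Poles of $t_\chi(z)$}

In this section $\gamma=\mat abcd\in SL_2(\Z)$. All estimates are for
$\mathrm{Im}\,z\to\infty$.

\begin{lemma}\label{pole}
If $t_g|\gamma$ is unbounded, then $\gamma\infty=A\infty$ for some $A\in E_g$,
of type $e$ say, and
$$t_g|\gamma=\zeta q^{-1/w}+O(1),$$
where $\zeta$ is a constant and $w$ is a positive integer with $e\mid w$ and
$n_g\mid cw$.
\end{lemma}

\begin{proof}
The matrix $A$ exists by (2). Its first column is integral, divisible by $e$,
and proportional to $(a,c)$. So it equals $eu(a,c)$ for an integer $u\ne0$, and
$n_g\mid euc$. Then $\gamma^{-1}A=\mat{eu}{*}0{1/u}$. Hence
$t_g(\gamma z)=\lambda_g(A)\,t_g(z/w+r)$ with $w=eu^2$ and $r$ real.
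\end{proof}

\begin{corollary}\label{lead}
We have $t_\chi|\gamma=O(|q|^{-1})$, and only the $g$ with $n_g\mid c$
contribute to its coefficient of $q^{-1}$. If $c=1$, this coefficient is
$a_1=\chi(1)/|\M|\ne0$. \qed
\end{corollary}

\begin{lemma}\label{shape}
$\Gamma_\chi=\Gamma_0(m)$ for some divisor $m$ of $N^*_\chi$.
\end{lemma}

\begin{proof}
By Corollary~\ref{lead}, $t_\chi$ is not constant, so $\Gamma_\chi$ is discrete.
It therefore contains $\Gamma_0(N^*_\chi)$ with finite index, and it permutes
the cusps $\Q\cup\{\infty\}$. So any element of $\Gamma_\chi$ has the form
$A/\sqrt D$, where $A$ is an integral matrix of determinant $D\ge1$ whose
entries have no common factor.

Modulo a prime divisor of $D$, the matrix $A$ is nonzero, so it kills at most one
column vector $(a,1)$. By the Chinese remainder theorem there is
$\gamma=\mat a{-1}10$ such that the first column of $A\gamma$ is primitive. Then
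$A\gamma=\gamma'\mat1{b'}0D$ with $\gamma'\in SL_2(\Z)$, and
$$(t_\chi|\gamma)(z)=(t_\chi|\gamma')\Bigl(\frac{z+b'}D\Bigr).$$
By Corollary~\ref{lead}, the left side is asymptotic to $a_1q^{-1}$ and the
right side is $O(|q|^{-1/D})$. Hence $D=1$, and $\Gamma_\chi\subseteq SL_2(\Z)$.

The rest is a theorem of Newman \cite{N}, and we include the proof. Let $m$ be
the least positive integer with $L^m\in\Gamma_\chi$; it divides $N^*_\chi$. Given
any $\gamma=\mat abcd\in SL_2(\Z)$, choose $j$ with $d+jc$ prime to $N^*_\chi$,
and then $s$ with $s(d+jc)\equiv c\pmod{N^*_\chi}$. Then
$\gamma T^jL^{-s}\in\Gamma_0(N^*_\chi)$. So $\gamma\in\Gamma_\chi$ if and only if
$m\mid s$, that is, if and only if $m\mid c$.
\end{proof}

\section{Cancellation}

We must show that $m$ cannot lose a prime factor $p$ of $N^*_\chi$. When $p$
divides $N^*_\chi$ only once, we shall use a known criterion for defect zero
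(see Kn\"orr \cite{K} and Murray \cite{M}).

\begin{lemma}\label{defect}
If the sum of $\chi$ over the elements of prime order $p$ is zero, then $\chi$
vanishes on all elements of order divisible by $p$.
\end{lemma}

\begin{proof}
Let $\Omega=\{x:x^p=1\}$, and write $\widehat X$ for the sum of a set $X$ in the
group algebra. By hypothesis, the central character of $\chi$ takes the value
$1$ on $\widehat\Omega$. Suppose that $\chi(g)\ne0$, where $g$ has $p$-part
$v\ne1$, and let $C=C_\M(v)$. By Brauer's second main theorem, the $p$-block of
$\chi$ is induced from a block of $C$. The central character of that block, in
characteristic $p$, therefore takes the value $1$ on $\widehat{\Omega\cap C}$.

But $\Omega\cap C$ is a union of cosets of the subgroup $Z$ of order $p$ in
$\langle v\rangle$. Since $\widehat Z$ is central and
$\widehat Z^2=p\widehat Z=0$, the element $\widehat{\Omega\cap C}$ is nilpotent.
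This is a contradiction.
\end{proof}

For higher powers of $p$ we take a trace. The next lemma is a relative of the
compression formulas of \cite{CN}; traces for the groups $n|h+S$ are also used
in \cite{CMT}.

\begin{lemma}\label{trace}
Let $p^2\mid N_g$, let $s=\ell N_g/p$ with $p\nmid\ell$, and put
$f=\sum_{j=0}^{p-1}t_g|L^{js}$. If $p\mid h_g$, then $f=0$. Otherwise
$f-t_{g^p}$ is constant, and $N_{g^p}=N_g/p$.
\end{lemma}

\begin{proof}
Let $g$ have symbol $n|h+S$. If $p\mid h$, then $\lambda_g(L^s)$ is a primitive
$p$-th root of unity by (2), and so $f=0$.

Let $p\nmid h$, so that $p^2\mid n$. By (3), $E_{g^p}$ is $(n/p)|h+S'$, where
$S'$ consists of the members of $S$ prime to $p$. Let $K=n|h+S'$, a subgroup of
both $E_g$ and $E_{g^p}$. A matrix of $E_{g^p}$, written as in (1), has lower
right entry prime to $p$. It lies in $K$ exactly when $n$ divides its lower left
entry. Hence $E_{g^p}$ is the disjoint union of the cosets $KL^{js}$, $0\le j<p$.

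The characters $\lambda_g$ and $\lambda_{g^p}$ agree on $K$. Indeed, by (2) only
the generator $L^n$ needs checking, and only when $h>2$. This happens just for
$p=2$ and the symbols $12|3+$ and $84|3+$. Their squares are $6|3$ and $42|3+7$,
so the two values are $e^{2\pi i/3}$ and $e^{-4\pi i/3}$, which are equal. Since
also $\lambda_{g^p}(L^s)=1$, we obtain
$$f|A=\lambda_{g^p}(A)f\qquad(A\in E_{g^p}).$$
In particular, $f$ is invariant under $\Gamma_0(N_g/p)$.

Now apply Lemma~\ref{pole} to the summands of $f$. At $\infty$, a summand with
$j\ne0$ can only have a pole $q^{-1/w}$ with $w>1$, because $n\nmid js$. Such
terms cancel, since $f$ has period $1$. Thus $f=q^{-1}+O(1)$.

At a cusp $\gamma\infty\notin E_{g^p}\infty$, a pole $q^{-1/w}$ of a summand
comes from a matrix of $E_g\setminus K$. Its type, and hence $w$, is divisible by
the full power of $p$ in $N_g$. Such terms cancel too, since $f|\gamma$ has period
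$N_g/p$. So $f-t_{g^p}$ is bounded at every cusp, and is therefore constant.
\end{proof}

\begin{lemma}\label{top}
Let $p^k$ be the exact power of $p$ in $N^*_\chi$, and suppose $k\ge2$. Then
$F=\sum_{p^k\mid N_g}a_gt_g$ is not a linear combination of series whose levels
are not divisible by $p^k$.
\end{lemma}

\begin{proof}
Suppose it is, and write the resulting relation as a combination of the $R_r$.
If $p^{k+1}\mid r$, the underlined series of $R_r$ has $a_g=0$, so $R_r$ is not
used. Hence the numbers $a_g$ with $p^k\mid N_g$ are the corresponding
coefficients in a combination of those $R_r$ with $p^k\,\|\,r$. They are not all
zero, so $p^k$ is $4$, $8$, $16$ or $9$. We show in each case that the
combination is trivial, which is a contradiction.

Each class $X$ named below is the only class with its series. So $X$ is
rational, $\chi(X)\in\Z$, and $a_X=\chi(X)/|C(X)|$, where $C(X)$ is the
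centralizer. Powers of classes are given by (3). We use
$\sum_X|\chi(X)|^2/|C(X)|=1$, and two congruences for a rational element $x$:
$$\chi(x^\ell)\equiv\chi(x)\pmod\ell\quad(\ell\text{ prime}),\qquad
\chi(x^4)\equiv\chi(x^2)\pmod4\quad(x\text{ a $2$-element}).$$
The second holds because the eigenvalues of $x$ fall into complete sets of
primitive $2^i$-th roots of unity, and on such a set the sums of the squares and
of the fourth powers differ by $0$ or $\pm4$. Applied to $32A$ and $32B$, it
gives
$$\chi(16B)\equiv\chi(8E)\equiv\chi(16C)\pmod4.\eqno(**)$$

\emph{The case $p=2$.} In each row below, the relation fixes the ratio of $a_X$
to $a_Y$, which gives $\chi(X)=\rho\,\chi(Y)$. The last column follows from
$\chi(X)^2\le|C(X)|$.
$$\begin{array}{ccccrrrc}
p^k& &X&Y&|C(X)|&|C(Y)|&\rho&|\chi(Y)|\le\\ \hline
4&R_{12}&12A&12H&119439360&276480&-432&25\\
8&R_{24}&12C&24I&17418240&384&22680&0\\
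8&R_8&4D&8E&8244323942400&12582912&-327600&8\\
16&R_{16}&8D&16B&23592960&8192&-1440&3
\end{array}$$
If $p^k=4$, then $\chi$ vanishes on $24H$, $4C$ and $60D$. As
$(24H)^2=(60D)^5=12H$ and $(12H)^3=4C$, we get $30\mid\chi(12H)$. If $p^k=8$,
then $\chi$ vanishes on $16C$ and, by the table, on $24I$. From $(**)$ and
$(24I)^3=8E$ we get $12\mid\chi(8E)$. If $p^k=16$, then $\chi(16C)=0$, and $(**)$
gives $4\mid\chi(16B)$. So $\chi(Y)=0$ in every row, and the combination is
trivial.

\emph{The case $p^k=9$.} Here only $R_{18}$ is involved, so $\chi$ vanishes on
$9B$ and $6F$. The centralizers of $18A,\dots,18E$ have orders
$3888\cdot(9,6,4,1,1)$. The values of $\chi$ on these classes are therefore
$$9\mu,\quad-6\mu,\quad4\mu,\quad-2\mu,\quad\mu$$
for an integer $\mu$. They contribute $\mu^2/162$ to the norm of $\chi$, so
$|\mu|\le12$. Also $\mu$ is even, since $(18E)^2=9B$. It suffices to prove
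$9\mid\mu$.

Let $y\in3C$, so that $\langle y\rangle$ has normalizer $S_3\times Th$. Let
$v\in Th$ be an involution. Then $vy\in6F$ and $v\in2B$. Let $Q\cong3\wr3$ be a
Sylow $3$-subgroup of $C_{Th}(v)=2^{1+8}.A_9$.

We claim that $vyu\in6F$ for every $u\in Q$ of order $3$. The nine elements of
$v\langle y,u\rangle$ lie in $2B$, $6B$, $6C$, $6E$ or $6F$. These classes have
traces $276$, $78$, $15$, $6$, $0$ on $\V_2$ \cite{CN}, and the first four
numbers are $6$ modulo $9$. The nine traces add up to a multiple of $9$. So the
number of $3C$-elements in $\langle y,u\rangle$ is a multiple of $3$. It is even
and positive, so it is $6$. The four elements $y^{\pm1}u^{\pm1}$ are conjugate in
$\M$, hence all lie in $3C$. This proves the claim.

Thus $\chi(vyu)=0$ whenever $u^3=1$. The other elements $u$ of $Q$ have order
$9$ and form four $Q$-classes of size $9$. For these, $vyu$ has ninth power in
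$2B$, so it lies in $18C$, $18D$ or $18E$. Since $4\equiv-2\equiv1\pmod3$, we get
$$\sum_{u\in Q}\chi(vyu)=9\mu c\qquad\text{with }c\equiv1\pmod3.$$
This sum is $81$ times the trace of $vy$ on the $Q$-fixed vectors of a module
affording $\chi$. Hence $9\mid\mu$, and $\mu=0$.
\end{proof}

\section{Invariance group}

\begin{theorem}\label{main}
$\Gamma_\chi=\Gamma_0(N^*_\chi)$ for every irreducible character $\chi$ of $\M$.
\end{theorem}

\begin{proof}
Let $m$ be as in Lemma~\ref{shape}. Suppose that a prime $p$ divides
$N^*_\chi/m$, and let $p^k$ be its exact power in $N^*_\chi$.

If $k=1$, then $p\nmid m$, so some $\gamma\in SL_2(\Z)$ has bottom row $(p,m)$.
It lies in $\Gamma_0(m)\mat0{-1}10$, so $t_\chi|\gamma=t_\chi|\mat0{-1}10$. Every
$g$ of order $p$ with $a_g\ne0$ has $N_g=p$, and hence $t_g|\gamma=t_g$.
Comparing coefficients of $q^{-1}$ by Corollary~\ref{lead} gives
$$a_1+\sum_{n_g=p}a_g=a_1.$$
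By Lemma~\ref{defect}, $\chi$ vanishes on all elements of order divisible by $p$.
This contradicts $p\mid N^*_\chi$.

If $k\ge2$, put $s=N^*_\chi/p$. Then $L^s$ fixes $t_\chi$ and every term $a_gt_g$
with $p^k\nmid N_g$. So it fixes $F=\sum_{p^k\mid N_g}a_gt_g$, and
Lemma~\ref{trace} gives
$$pF=\sum_{j=0}^{p-1}F|L^{js}
=\sum_{p^k\mid N_g,\ p\nmid h_g}a_g\,t_{g^p}+\text{constant}.$$
The constant is zero, since no $t_g$ has a constant term. The series that occur
on the right have levels not divisible by $p^k$. This contradicts
Lemma~\ref{top}.
\end{proof}

Finally we show that $N^*_\chi$ cannot be replaced by $N_\chi$. The argument is
independent of Theorem~\ref{main}. It takes the values of $N_\chi$ from
\cite[Table 1]{HL}, where they were computed in GAP.

\begin{proposition}\label{false}
At least nine irreducible characters satisfy $27\mid N_\chi$ and
$27\nmid N^*_\chi$. For these, $t_\chi$ is invariant under $\Gamma_0(N_\chi/3)$,
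and $(*)$ fails.
\end{proposition}

\begin{proof}
The classes with $27\mid N_g$ are $27A$, $27B$ and $54A$. They are rational,
their centralizers have orders $486$, $243$ and $54$, and $(54A)^2=27A$. Put
$$\alpha_\chi=\frac{\chi(27A)+2\chi(27B)}3=162\,a_{27A},\qquad
\beta_\chi=\chi(54A)=54\,a_{54A}.$$
Then $27\mid N^*_\chi$ if and only if $(\alpha_\chi,\beta_\chi)\ne(0,0)$.

Since $\chi(27A)\equiv\chi(1)\equiv\chi(27B)\pmod3$, the number $\alpha_\chi$ is
an integer. Moreover $\alpha_\chi\equiv\chi(27A)\equiv\beta_\chi\pmod2$, so $4$
divides $\alpha_\chi^2+3\beta_\chi^2$. By column orthogonality,
$$\sum_\chi(\alpha_\chi^2+3\beta_\chi^2)=\frac{486+4\cdot243}9+3\cdot54=324.$$
Hence $27\mid N^*_\chi$ for at most $81$ characters.

On the other hand, by \cite[Table 1]{HL}, $27$ divides $N_{\chi_i}$ for the
following $90$ indices $i$:
\begin{quote}
1--6, 10, 13--19, 21--23, 25, 29, 32, 34--36, 38--43, 47--49, 51, 55, 56,
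58--60, 63, 69, 70, 74--76, 85--87, 89, 90, 98, 102, 103, 109, 111, 112, 115,
119, 121, 123--125, 128, 129, 132--140, 144, 147, 148, 150, 157--159, 165, 170,
172, 177, 181, 183--185, 188, 190, 193.
\end{quote}
So $N^*_\chi$ divides $N_\chi/3$ for at least nine of them.
\end{proof}

\begin{remark}
(1). The step of \cite{HL} that fails for these characters is Lemma 16. The
matrix $L^{N_\chi/3}$ moves the terms of $t_\chi$ that come from $27A$ and $27B$,
but those terms add up to zero.

(2). Cancellation between inverse classes also refutes $(*)$, and this can be
seen without Table 1. By Landrock \cite{L}, $\M$ has a $2$-block with
semidihedral defect group of order $16$. By Olsson \cite{O}, such a block
contains an irreducible character $\chi$ whose generalized decomposition numbers
at $2$-elements of order at least $8$ lie in $\{0,\pm\sqrt{-2}\}$ and are not all
zero.

Let $\sigma$ be the Galois automorphism that inverts the roots of unity of
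$2$-power order and fixes those of odd order. Then $\sigma$ negates $\chi(g)$
whenever $8\mid n_g$. As $a_g$ is rational, $a_g=0$ for all such $g$, and so
$16\nmid N^*_\chi$. Yet $\chi(g)\ne0$ for some such $g$. Its class is irrational,
so it is among $40CD$, $56BC$, $88AB$, $104AB$. These have levels $80$, $224$,
$176$, $416$, so $16\mid N_\chi$.
\end{remark}

\end{document}
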